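\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Prob}{\mathsf P}
\newcommand{\E}{\mathsf E}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cov}{Cov}

\title{Best-Response Dynamics in Random Polymatrix Games\\ with Correlated Payoffs: An Exponential Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study games with $N$ players and $K$ actions in which every pair of players plays a random two-person game whose payoffs have correlation $\rho$. For $\rho=1$ this is a potential game, and best response dynamics with a random order of play reaches an approximate pure equilibrium in $O(N^2)$ steps. We prove that for every $\rho<1$, once $K$ exceeds a constant that depends on $\rho$, it needs a number of steps exponential in $N$ with high probability. The bound holds however the players choose among their approximate best responses. It is not caused by a lack of equilibria: if $\rho>0$ and $K$ is a large power of $N$, then exponentially many pure Nash equilibria exist. For Gaussian payoffs and small $\rho$ we also prove an exponential lower bound for every $K\ge2$.
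\end{abstract}

\section{Introduction}

\subsection{The problem}

Best response dynamics (BRD) reaches a pure Nash equilibrium (PNE) in every finite potential game. Interests are rarely aligned exactly, so one would like to know how much alignment is needed in a typical game. \citet{MQS} gave an optimistic answer for two players with many actions. Suppose that at each profile the two payoffs are equal with probability $p$ and independent otherwise. Then any fixed $p>0$ makes BRD converge quickly with high probability. They asked what happens with more players and with other orders of play.

With many players, the time to convergence matters as much as convergence itself, since there are exponentially many profiles. Moreover, a table of independent payoffs has exponential size, and in such a game a single move resamples everybody's payoffs. The standard concise alternative is a polymatrix game, where each player uses one action in a two-person game against each of the others. We ask whether partial alignment in these two-person games lets BRD find an equilibrium in reasonable time.

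\subsection{Our contribution}

We show that no fixed degree of partial alignment is enough. Let the two-person games be independent, with payoff correlation $\rho$. The games of \citet{MQS} are a special case, with $\rho=p$.

Our main result is Theorem~\ref{th:main}. For every $\rho<1$ and $K\ge K_0(\rho)$, BRD with a random order of play visits no approximate PNE during $e^{cN}$ steps, except with exponentially small probability. This remains true if the players choose among their approximate best responses with full knowledge of the game and unlimited computing power. For $\rho=1$, on the other hand, $O(N^2)$ steps suffice. So with many actions the transition, which for two players is at independent payoffs, moves to the opposite end of the interval.

Three further results complete the picture. When $K$ is a large power of $N$, the number of PNE is about $K^{N\rho/(1+\rho)}$ (Theorem~\ref{th:count}). If moreover the payoffs are Gaussian and $\rho\ge1/2$, then one greedy pass through the players computes an approximate PNE (Proposition~\ref{pr:entry}). In this range, therefore, equilibria are abundant and easy to approximate, and it is the dynamics that fails. Finally, for Gaussian payoffs and small $|\rho|$, best and better responses need exponential time to reach a PNE for every $K\ge2$ (Theorem~\ref{th:small}).

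The usual way to analyze BRD in a random game is to reveal payoffs only when they are needed. This cannot work on exponential time scales in a game with only $N^2K^2$ payoffs. We prove instead a bound on one short segment of the dynamics that holds for all starting profiles at once, and we iterate it. The bound comes from running several copies of the dynamics from the same profile.

\subsection{Related literature}

\citet{RS} counted PNE when payoffs are correlated within each profile and independent across profiles. For payoffs that are independent across profiles, BRD was studied by \citet{DG} in potential games and by \citet{ACSZ}, \citet{Hei} and \citet{CNZ} in games with independent players' payoffs. \citet{J23,J26} proved that in almost every generic many-player game with a PNE, best responses can lead from any profile to an equilibrium. \citet{KLZ} described the best-response cycles of random two-person games. Their open problems concern correlated payoffs, more players, and convergence times.

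For polymatrix games with $\rho=1$ and fixed $K$, \citet{BKM} showed that better responses reach an exact PNE in polynomial time with high probability, provided the payoffs are bounded and have a bounded density. This extends the result of \citet{ABPW} on local max-cut. \citet{COP} studied dynamics in games close to potential games. Exponential lower bounds for concisely described games, such as those of \citet{FPT} and \citet{SV}, use specially constructed instances.

With two actions our model is a close relative of the asymmetric Sherrington--Kirkpatrick spin glass, which \citet{GBB} interpret as a game. Exponentially long transients for sufficiently asymmetric couplings have been reported in physics on the basis of simulations and nonrigorous calculations \citep{CS,GRY,NK}. To our knowledge, no published result gives a superpolynomial lower bound for BRD in random polymatrix games with positively correlated payoffs.

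We borrow two ideas. Ruling out the simultaneous success of several copies of an algorithm by a first-moment bound is the principle of the multi-overlap method \citep{RV,Gam}. That method relies on the stability of the algorithm. For example, \citet{HS} show that Langevin dynamics misses stable optima of spherical spin glasses within dimension-free time. Our argument uses instead the fact that copies of BRD separate. The comparison of $\sqrt\delta$ with $\delta\log(1/\delta)$ in the proof of Theorem~\ref{th:small} comes from work on isolated solutions of the binary perceptron \citep{APZ}.

\subsection{Organization of the paper}

Section~\ref{se:prelim} defines the model. Section~\ref{se:number} counts equilibria and Section~\ref{se:BRD} states the results on BRD. The proofs are in Section~\ref{se:proofs} and open problems in Section~\ref{se:concl}. The appendices list the main symbols and the standard inequalities that we use.

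\subsection{Notation}

We write $[m]=\{1,\dots,m\}$. Limits are taken as $N\to\infty$, and \emph{with high probability} means with probability tending to $1$. The number of actions $K\ge2$ may depend on $N$, and we always assume that $\log K=o(N)$.

\section{Preliminaries}\label{se:prelim}

The set of players is $[N]$ and each has action set $[K]$. A \emph{node} is a pair $v=(i,a)$ of a player and an action. We identify a profile $x\in[K]^N$ with its set of $N$ nodes, and write $\dist(x,y)$ for the number of players whose actions differ in $x$ and $y$.

Fix an exchangeable pair $(Z,Z')$ of random variables with mean $0$, variance $1$ and correlation $\rho$, such that $\E e^{t|Z|}<\infty$ for some $t>0$. For each unordered pair $\{v,w\}$ of nodes of different players, let $(Z(v,w),Z(w,v))$ be an independent copy of $(Z,Z')$. Put
\begin{equation}
X(v,w)=\frac{Z(v,w)}{\sqrt{2N\log K}},\qquad
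h\bigl((i,a),x\bigr)=\sum_{j\ne i}X\bigl((i,a),(j,x_j)\bigr).
\end{equation}
The payoff of player $i$ at $x$ is $U^i(x)=h((i,x_i),x)$. The scale is chosen so that, for large $K$, a best response to a fixed profile pays about $1$.

If $Z$ is uniform on $[-\sqrt3,\sqrt3]$, and $Z'$ equals $Z$ with probability $p$ and is otherwise an independent copy, then each pair plays the game of \citet{MQS}, up to an affine change of payoffs. We say that the payoffs are \emph{Gaussian} if $(Z,Z')$ is bivariate normal.

An action $a$ of player $i$ is an \emph{$\eps$-best response} to $x$ if $h((i,a),x)\ge\max_b h((i,b),x)-\eps$. A profile is an \emph{$\eps$-PNE} if every player is using an $\eps$-best response to it. A PNE is a $0$-PNE.

\section{Number of pure Nash equilibria in random polymatrix games}\label{se:number}

Let $W$ be the number of PNE. We begin with its expectation.

\begin{proposition}\label{pr:mean}
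Let the payoffs be Gaussian, $\rho>0$, and $K$ fixed. There is $c>0$ such that $e^{cN}\le\E W\le K^{N\rho/(1+\rho)}$ for large $N$.
\end{proposition}

With polynomially many actions, the upper bound gives the typical order of $W$, for every payoff law.

\begin{theorem}\label{th:count}
For every $\rho>0$ and $\delta>0$ there is $C$ such that, if $K\ge N^C$, then with high probability
\begin{equation}
K^{(\frac{\rho}{1+\rho}-\delta)N}\le W\le K^{(\frac{\rho}{1+\rho}+\delta)N}.
\end{equation}
\end{theorem}

\section{Best Response Dynamics}\label{se:BRD}

\subsection{BRD and related stopping times}

Let $i_1,i_2,\dots$ be independent uniform players, independent of the game. A \emph{revision process} $(Y_t)_{t\ge0}$ starts at $Y_0=\one=(1,\dots,1)$, and at time $t$ only the \emph{mover} $i_t$ may change action. The choice may depend on the whole game, on $i_1,\dots,i_t$, and on an independent source of randomness. By symmetry, any other start that is independent of the game and of the movers gives the same results.

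\begin{definition}
A revision process is an \emph{$\eps$-response process} if the mover always selects an $\eps$-best response to $Y_{t-1}$. In \emph{BRD} the mover keeps the current action if it is a best response, and otherwise switches to a best response.
\end{definition}

Thus BRD is an $\eps$-response process for every $\eps\ge0$. Define
\begin{equation}
\tau^\eps=\inf\{t: Y_t\text{ is an $\eps$-PNE}\},\qquad \tau^{\mathsf{NE}}=\tau^0\ge\tau^\eps .
\end{equation}

\subsection{Potential games}\label{su:pot}

The usual potential argument gives the following benchmark.

\begin{proposition}\label{pr:pot}
Let $\rho=1$. With high probability the game is such that BRD satisfies $\E[\tau^\eps\mid\text{game}]\le 2N^2/\eps$ for every $\eps>0$.
\end{proposition}

\subsection{Games with nearly independent payoffs}\label{su:small}

When $|\rho|$ is small, every equilibrium is surrounded by a region that pushes the dynamics away from it.

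\begin{theorem}\label{th:small}
For every fixed $K\ge2$ there are $\rho_0,c>0$ with the following property. Let the payoffs be Gaussian with $|\rho|\le\rho_0$. Consider a revision process in which the mover changes action if and only if the current action is not a best response. Then $\Prob(\tau^{\mathsf{NE}}\le e^{cN})\le e^{-cN}$ for large $N$.
\end{theorem}

\subsection{The general case}\label{su:general}

\begin{theorem}\label{th:main}
For every $\rho<1$ there are $\eps,c>0$ and $K_0$, depending only on $\rho$, with the following property. If $K\ge K_0$, then for large $N$ every $\eps$-response process satisfies
\begin{equation}
\Prob\bigl(\tau^\eps\le e^{cN}\bigr)\le e^{-cN}.
\end{equation}
\end{theorem}

Theorems~\ref{th:count} and~\ref{th:main} together give the following statement about games of polynomial size.

\begin{corollary}
Let $0<\rho<1$ and $K=N^C$, where the integer $C$ is large enough. With high probability the game has at least $K^{\rho N/2}$ PNE, and BRD visits none of them, nor any $\eps$-PNE, in its first $e^{cN}$ steps.
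\end{corollary}

Here is the intuition, which is not used in the proof. A player who adopts a new action earns about $1/N$ from each opponent. When that opponent later adopts a new action, this contribution falls to about $\rho/N$. Some unused action always pays about $1$, so the player soon wants to switch again. The difficulty is that exponentially many exceptional profiles do not behave like this, and the dynamics has exponential time to find one.

The obstacle is not computational. In the \emph{entry procedure}, player $1$ takes action $1$. Then, for $k=2,\dots,N$, player $k$ takes the action that maximizes the total payoff against players $1,\dots,k-1$.

\begin{proposition}\label{pr:entry}
Let the payoffs be Gaussian and $\rho\ge1/2$. For every $\eps>0$ there is $C$ such that, if $K\ge N^C$, then the entry procedure produces an $\eps$-PNE with high probability.
\end{proposition}

\section{Proofs}\label{se:proofs}

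A \emph{form} is a sum $L=\sum c(v,w)X(v,w)$ with deterministic coefficients. For two forms let
\begin{equation}\label{eq:inner}
\langle L,L'\rangle=2\log K\,\Cov(L,L')=\frac1N\sum_{(v,w)}c(v,w)\bigl[c'(v,w)+\rho\,c'(w,v)\bigr],
\end{equation}
and $\|L\|^2=\langle L,L\rangle$. A sum of $m$ distinct variables $X(v,w)$ has $\|L\|^2\le2m/N$. When a form is selected after seeing the game, these quantities are still computed from its coefficients.

\begin{lemma}\label{le:md}
\begin{enumerate}[(a)]
\item Uniformly over forms with at most $m$ nonzero coefficients, all bounded by a given constant, $\log_K\E K^{2L}=\|L\|^2+o(m/N)$. Hence
\begin{equation}\label{eq:chernoff}
\Prob\bigl(2L\ge\|L\|^2+z\bigr)\le K^{-z+o(m/N)}.
\end{equation}
\item Let $0<\alpha<1$. If $K$ exceeds a constant that depends only on $\alpha$, then $\Prob(h(v,x)\ge1-\alpha)\ge K^{\alpha-1}$ for large $N$.
\end{enumerate}
\end{lemma}

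\begin{proof}
Near the origin, $\log\E e^{aZ+bZ'}=(a^2+2\rho ab+b^2)/2+O(|a|^3+|b|^3)$. In $2L\log K$ the coefficient of each $Z(v,w)$ is $O(\sqrt{\log K/N})=o(1)$. Summing over the independent pairs gives $\|L\|^2\log K+O(m(\log K/N)^{3/2})$. This and Markov's inequality prove (a).

For (b), pass to a subsequence on which $K$ is constant or diverges. In the first case use the central limit theorem and the asymptotics of the normal tail. In the second use Proposition~\ref{pr:known}(b). In both cases the claim follows from $(1-\alpha)^2<1-\alpha$.
\end{proof}

For Gaussian payoffs, let $f_i$ be a $[0,1]$-valued function of player $i$'s variables $Z((i,a),w)$. The variables of one player are independent, and the covariance matrix of all the variables is at most $(1+|\rho|)I$. So Proposition~\ref{pr:known}(c) gives
\begin{equation}\label{eq:holder}
\E\prod_i f_i\le\prod_i(\E f_i)^{1/(1+|\rho|)}.
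\end{equation}
In particular, a given profile is a PNE with probability at most $K^{-N/(1+|\rho|)}$.

\subsection*{Proofs of Section~\ref{se:number}}

\begin{proof}[Proof of Proposition~\ref{pr:mean}]
We have just proved the upper bound. Fix $x$ and rescale the payoffs to have variance $1$. The variables $U^i(x)$ have pairwise correlation $\sigma^2=\rho/(N-1)$, so they can be represented as $\sqrt{1-\sigma^2}\,\xi_i+\sigma\xi_0$ with independent standard normal $\xi_0,\dots,\xi_N$. The payoffs of all deviations are independent standard normals, independent of the $U^i(x)$.

Let $f(b)=\E\,\Phi(\xi_1+b)^{K-1}$, where $\Phi$ is the normal distribution function. Restricting to $\sigma\xi_0\ge b>0$ gives
\[
N^{-1}\log\E W\ge\log(Kf(b))-b^2/(2\rho)-o(1).
\]
Since $f(0)=1/K$ and $f'(0)>0$, the limit of the right side is positive for small $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:count}]
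We choose $\alpha>0$ small and then $C$ large. For $A\subseteq[N]$ let $S_{x,A}$ be the sum of $X(v,w)$ over ordered pairs of distinct nodes of $x$ whose players lie in $A$. Then $\|S_{x,A}\|^2\le(1+\rho)|A|$ and $S_{x,[N]}=\sum_iU^i(x)$.

\emph{Upper bound.} By Lemma~\ref{le:md}(b), all best responses to all profiles pay at least $1-\alpha$, except with probability $NK^Ne^{-K^\alpha}=o(1)$. On this event a PNE has $S_{x,[N]}\ge(1-\alpha)N$. By \eqref{eq:chernoff}, a given $x$ satisfies this inequality with probability at most $K^{-(1-\alpha)^2N/(1+\rho)+o(N)}$. Markov's inequality finishes the argument.

\emph{Lower bound.} Put $\lambda=(1+2\alpha)/(1+\rho)$ and $\mu=\lambda^2(1+\rho)$. For small $\alpha$ we have $\mu+\alpha<1$. Let
\[
\mathcal L_{x,A}=K^{2\lambda S_{x,A}}\big/\E K^{2\lambda S_{x,A}},\qquad \mathcal L_x=\mathcal L_{x,[N]},
\]
and let $\Prob_x$ have density $\mathcal L_x$ with respect to $\Prob$. Under $\Prob_x$ different pairs are still independent, and only the pairs inside $x$ change their law. Let $\mathcal E_x$ be the event that $x$ is a PNE and $\mathcal L_{x,A}\le K^{(\mu+\alpha)|A|}$ for every $A$. We claim that $\Prob_x(\mathcal E_x)\to1$.

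Let $S^i$ be the part of $S_{x,[N]}$ that involves player $i$. By Lemma~\ref{le:md}(a),
\[
\log_K\E_xK^{-2\alpha U^i(x)}=\|\lambda S^i-\alpha U^i(x)\|^2-\|\lambda S^i\|^2+o(1)=-2\alpha(1+2\alpha)+\alpha^2+o(1).
\]
Hence $\Prob_x(U^i(x)\le1+\alpha)\le K^{-\alpha^2+o(1)}$. For $v\notin x$, \eqref{eq:chernoff} gives $\Prob_x(h(v,x)\ge1+\alpha)\le K^{-(1+\alpha)^2+o(1)}$. For $|A|=k$ and $t=\alpha/2$, we have $\E_x\mathcal L_{x,A}^t=\E\mathcal L_{x,A}^{1+t}\le K^{t(1+t)\mu k+o(k)}$. Therefore
\[
\Prob_x\bigl(\mathcal L_{x,A}>K^{(\mu+\alpha)k}\bigr)\le K^{-\alpha^2k/4+o(k)}.
\]
Union bounds over the $N$ players, the at most $NK$ nodes, and the at most $N^k$ sets of each size $k\ge1$ prove the claim.

Let $V=K^{-N}\sum_x\mathcal L_x1_{\mathcal E_x}$, so that $\E V\to1$. If $x$ and $x'$ agree exactly on $A$, then $\mathcal L_{x'}=\mathcal L_{x,A}\mathcal L'$, where $\mathcal L'$ has mean $1$ and is independent of $\mathcal L_x$. Thus $\E[\mathcal L_x1_{\mathcal E_x}\mathcal L_{x'}]\le K^{(\mu+\alpha)|A|}$. Averaging over $x$ and $x'$ gives
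\[
\E V^2\le(1+K^{\mu+\alpha-1})^N\to1.
\]
So $V\ge1/2$ with high probability. Each PNE contributes at most $K^{(\mu+\alpha-1)N}$ to $V$, and hence $W\ge K^{(1-\mu-\alpha)N}/2$. Finally, $1-\mu-\alpha\to\rho/(1+\rho)$ as $\alpha\to0$.
\end{proof}

\subsection*{Proofs of Section~\ref{su:pot}}

\begin{proof}[Proof of Proposition~\ref{pr:pot}]
The function $\Psi=\frac12\sum_iU^i$ is a potential, and $\|\Psi(x)\|^2\le N/2$. By \eqref{eq:chernoff} and a union bound, $\max_x|\Psi(x)|\le N$ with high probability. Before time $\tau^\eps$, each step increases $\Psi$ by at least $\eps/N$ in conditional expectation. The result follows by optional stopping.
\end{proof}

\subsection*{Proofs of Section~\ref{su:small}}

\begin{proof}[Proof of Theorem~\ref{th:small}]
Let $\delta\le1/2$, let $\delta N/2\le\dist(x,y)\le\delta N$, and consider a player $i$ with $x_i=y_i$, say $x_i=1$. After rescaling, this player's vectors of payoffs against $x$ and $y$ are $\xi$ and $r\xi+\sqrt{1-r^2}\,\xi'$. Here $\xi,\xi'$ are independent standard normal vectors in $\mathbb R^K$, $0\le r\le1$, and $1-r^2\ge\delta/2$.

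Suppose that $\xi_1=\max_a\xi_a$, $\xi_1-\xi_2<\sqrt\delta$ and $\xi_2'-\xi_1'>2$. Then action $1$ is a best response to $x$ but not to $y$. This event has probability at least a constant, depending on $K$, times $\sqrt\delta$.

Let $V(x,y)$ be the number of players with $x_i=y_i$ who are not best responding at $y$. By \eqref{eq:holder}, for some $b=b(K)>0$,
\[
\E\bigl[1_{\{x\text{ is a PNE}\}}e^{-V(x,y)}\bigr]\le K^{-N/(1+|\rho|)}e^{-b\sqrt\delta N}.
\]
A ball of radius $\delta N$ contains at most $e^{HN}$ profiles, where $H=\delta\log(eK/\delta)$. Choose $\delta$ so that $H+5\delta\le b\sqrt\delta$ and $H\le\frac14\log K$, and put $\rho_0=\delta/(10\log K)$. By Markov's inequality and union bounds, the following hold except with exponentially small probability:
\begin{itemize}
\item $W\le e^{\delta N/5}$;
\item no PNE is within distance $\delta N$ of $\one$;
\item $V(x,y)\ge4\delta N$ for every PNE $x$ and every $y$ with $\delta N/2\le\dist(x,y)\le\delta N$.
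\end{itemize}

Fix such a game and a PNE $x$, and let $D_t=\dist(Y_t,x)$. While $D_t\in[\delta N/2,\delta N]$, it increases by one with probability at least $4\delta$ and decreases by one with probability at most $\delta$. So $4^{-D_t}$ is a supermartingale in this range. From $\lfloor\delta N\rfloor$, the probability of leaving the range at its lower end is therefore at most $4\cdot2^{-\delta N}$. Reaching $x$ requires such a crossing. Summing over starting times and equilibria gives $\Prob(\tau^{\mathsf{NE}}\le t\mid\text{game})\le4t\,e^{\delta N/5}2^{-\delta N}$.
\end{proof}

\subsection*{Proofs of Section~\ref{su:general}}

The proof of Theorem~\ref{th:main} cuts time into blocks and shows that in every block few players return to actions they used some time ago. The key step is Lemma~\ref{le:key}: from no profile can $R$ copies of the dynamics all keep this property for a while and then lose it.

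\paragraph{Constants.} Put
\[
\rho_+=\max\{\rho,0\},\quad\theta=\frac{1-\rho_+}4,\quad s=10^{-3},\quad\kappa=\frac s{20},\quad\gamma=\theta\kappa .
\]
Choose $\beta\in(0,s/20]$ so small that
\begin{equation}\label{eq:beta}
q=\Bigl\lceil\frac2s\log\frac2\beta\Bigr\rceil\quad\text{and}\quad\zeta=(q+2)\beta\quad\text{satisfy}\quad48\zeta^2\le\theta^2\beta .
\end{equation}
This is possible because $\beta\log^2(1/\beta)\to0$ as $\beta\to0$. Then let
\[
R=\Bigl\lfloor\frac{32}{\beta\gamma^2}\Bigr\rfloor+1,\quad
n=1+(q+1)\Bigl\lceil\frac{12R}{\beta\gamma^2}\Bigr\rceil,\quad
\eps=\frac{\beta\gamma^2}{4(4Rn+7)},\quad
\Lambda=\Bigl\lceil\frac{4(Rn)^2}{\eps}\Bigr\rceil .
\]
Note that $2\eps\le\min\{\beta/4,\gamma\}$ and $5\eps\le\zeta$. We take $K_0$ large in terms of these constants, and then $N$ large. Finally, put $\ell=\lfloor sN\rfloor$ and $T=n\ell$. Then $\kappa N\le0.1\ell$ and $\beta N\le0.08\ell$.

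\paragraph{Orders and runs.} An \emph{order} is a sequence $\omega=(i_1,\dots,i_T)$ of players. For $k\in[n]$, its \emph{block} $k$ consists of the steps $(k-1)\ell<t\le k\ell$. A step in block $k$ is \emph{isolated} if its mover has no other step in blocks $k-4,\dots,k+4$.

Given orders $\omega^1,\dots,\omega^R$, a player is \emph{heavy} if it has more than $\Lambda$ steps in them altogether, and \emph{light} otherwise. The orders are \emph{generic} if:
\begin{enumerate}[(O1)]
\item in each block of each order, at most $0.02\ell$ steps are not isolated;
\item for any $3$ consecutive blocks of one order and any $5$ consecutive blocks of another, at most $0.1\ell$ players have a step in both;
\item for any $q$ consecutive blocks of one order, at most $\beta N$ players have no step in them;
\item heavy players have at most $\eps N$ steps in total.
\end{enumerate}

\begin{lemma}\label{le:generic}
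Independent uniform orders $\omega^1,\dots,\omega^R$ are generic except with probability exponentially small in $N$, at a rate that depends only on $\rho$.
\end{lemma}

\begin{proof}
The expectations of the four counts are at most $9s\ell$, $15s\ell$, $Ne^{-q\ell/N}\le\beta N/2$, and $2(Rn)^2N/\Lambda\le\eps N/2$, respectively. The last bound uses the second moment of the number of steps of one player. Changing one mover changes each count by at most $2(\Lambda+1)$. The number of counts is bounded, so Proposition~\ref{pr:known}(a) and a union bound apply.
\end{proof}

From now until Lemma~\ref{le:key}, we fix generic orders.

A \emph{run} along an order is a sequence of profiles $x_0,\dots,x_T$ in which, at step $t$, the mover selects an $\eps$-best response and the other players keep their actions. Subscripts of profiles now denote time. The selected node $v_t\in x_t$ is the \emph{pick} of step $t$. It may be the node that the mover already held.

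A step $t$ in block $k$ is \emph{stale} if $v_t\in x_{t'}$ for some $0\le t'\le(k-2)\ell$. A block is \emph{good} if at most $\beta N$ players make a stale step in it. Block $1$ is always good. A run \emph{breaks} if blocks $1,\dots,n-1$ are good and block $n$ is not. A step is \emph{fresh} if it is isolated and its pick belongs to no earlier profile of the run.

\begin{lemma}\label{le:turn}
Consider a run along an order satisfying (O1). Every good block $k\ge2$ has at least $0.9\ell$ fresh steps. If $t$ and $t'$ lie in blocks $k<k'$ and all the blocks strictly between them are good, then
\begin{equation}\label{eq:turn}
\dist(x_t,x_{t'})\ge0.9\,\ell\,\min\{k'-k-1,4\}.
\end{equation}
\end{lemma}

\begin{proof}
The mover of an isolated step in block $k\ge2$ has kept the same action since time $(k-2)\ell$. So the step is fresh unless it is stale. Isolated steps in a block have distinct movers, and hence at least $\ell-0.02\ell-\beta N\ge0.9\ell$ steps are fresh.

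Now take the fresh steps in the $\min\{k'-k-1,4\}$ blocks just before block $k'$. By isolation, their movers are distinct and their picks belong to $x_{t'}$. None of these picks belongs to $x_t$.
\end{proof}

\paragraph{Uniform bounds on payoffs.} We next take union bounds over all sequences of actions, whether or not they are runs. A \emph{record} consists of a nonempty set $I\subseteq[R]$, a starting action for each player, and an action for each step $(r,t)$ with $r\in I$ and $t\in[T]$. It determines a common start $x_0$, picks $v^r_t$, and profiles $x^r_t$ along $\omega^r$. In a \emph{partial record} some entries may be blank, and $x^r_t$ omits the players whose current entry is blank. Every record is also a partial record. Let $\nu$ be the number of distinct nodes that appear in it.

Order the steps $(r,t)$ lexicographically. A step is the \emph{birth} of its pick $v$ if $v\notin x_0$ and no earlier step picks $v$. We then say that $v$ is \emph{born in} $r$, and put $b(v)=x^r_t$. Births depend on $I$.

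For a set $M$ of steps with nonblank entries, let
\begin{equation}
G_M=\sum_{(r,t)\in M}\ \sum_{w\in x^r_t\setminus\{v^r_t\}}X(v^r_t,w).
\end{equation}
Let $G^\circ_M$ be the same sum with $w$ restricted, at step $(r,t)$, to nodes born in $r$. Such a form is \emph{simple} if no ordered pair $(v,w)$ occurs in it twice. The \emph{tests} of a partial record are the forms
\begin{equation}\label{eq:tests}
G_{M'}+\frac\gamma2G_M,\qquad G_{M'}+\frac\gamma2G^\circ_M,\qquad\frac\theta{4\zeta}G_M
\end{equation}
whose constituents are simple.

\begin{lemma}\label{le:unif}
With probability at least $1-e^{-\eps N/2}$, the game has the following properties.
\begin{enumerate}[(P1)]
\item In every record, at most $\eps N$ steps $(r,t)$ have a light mover $i$ with $\max_ah((i,a),x^r_t)<1-\eps$.
\item Every test $L$ of every partial record satisfies $2L\le\|L\|^2+\nu+5\eps N$. If $x_0=\one$, then this holds with $\nu-N$ in place of $\nu$.
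\end{enumerate}
\end{lemma}

\begin{proof}
For (P1) it suffices to treat $I=[R]$. Fix a record and a set of at least $\eps N$ steps with light movers. There are at most $(2K)^{2RnN}$ such choices. A light player has at most $\Lambda$ steps and uses at most $\Lambda+1$ actions. So we can give each chosen step its own set of at least $K/(2\Lambda)$ nodes of its mover, none of which appears in the record.

Consider the payoffs $h(v,x^r_t)$ of these nodes at their steps. Each involves only pairs that join $v$ to a node of the record. Different $v$ therefore involve different unordered pairs, and the payoffs are independent. By Lemma~\ref{le:md}(b), they are all below $1-\eps$ with probability at most $\exp(-\eps NK^\eps/(2\Lambda))$. For large $K_0$, (P1) thus fails with probability at most $e^{-N}$.

For (P2), fix $I$ and $\nu$ and count the partial records. Heavy players have at most $2\eps N$ entries. Each entry of a light player is blank, or a new action, or a copy of one of at most $\Lambda$ earlier entries. So, for large $K_0$, the number of partial records is at most
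\[
(K+1)^{2\eps N}(\Lambda+2)^{N+RT}K^\nu\le K^{\nu+3\eps N}.
\]
If $x_0=\one$ is prescribed, then $\nu$ can be replaced by $\nu-N$. A partial record has at most $3\cdot4^{RT}\le K^{\eps N}$ tests. Each test has $O(N^2)$ nonzero coefficients, all bounded by a constant. Apply \eqref{eq:chernoff} and sum over tests, records, $I$ and $\nu$. This shows that (P2) fails with probability at most $K^{-\eps N+o(N)}$.
\end{proof}

In the next five lemmas we assume (P1) and (P2), and the arguments are deterministic.

A \emph{family} consists of one run along $\omega^r$ for each $r\in I$, all with the same start. We regard it as a record. A step is \emph{ordinary} if $h(v^r_t,x^r_t)\ge1-2\eps$. By (O4) and (P1), at most $2\eps N$ steps of a family are not ordinary.

Let $M'$ be the set of ordinary births, $B=|M'|$, and $F=G_{M'}$. If $(v,w)$ occurs in $F$, then $w$ appeared before the birth of $v$. So no unordered pair occurs twice in $F$, and
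\begin{equation}\label{eq:F}
F\ge(1-2\eps)B,\qquad\|F\|^2\le B,\qquad\nu\le N+B+2\eps N.
\end{equation}
Moreover, by \eqref{eq:inner},
\begin{equation}\label{eq:cov}
N\langle F,X(v,w)\rangle\le
\begin{cases}
1&\text{if $v$ has a birth and $w\in b(v)$,}\\
\rho_+&\text{otherwise.}
\end{cases}
\end{equation}
In (P2), the payoff that a birth requires almost cancels its contribution to $\nu$. As a result, the next bound does not grow with $R$ or $n$.

\begin{lemma}\label{le:budget}
In a family, let $G$ be a simple form $G_M$ or $G^\circ_M$ such that $G-\langle F,G\rangle\ge\gamma|M|$. Then $|M|\le4N/\gamma^2$. If $x_0=\one$, then $|M|\le\beta N/2$.
\end{lemma}

\begin{proof}
Apply (P2) to $F+\gamma G/2$. Using \eqref{eq:F} and $\|G\|^2\le2|M|$, we get
\[
\gamma^2|M|\le\gamma\bigl(G-\langle F,G\rangle\bigr)\le\frac{\gamma^2}2|M|+N+4\eps B+7\eps N.
\]
Since $B\le RnN$, the last two terms add up to at most $\beta\gamma^2N/4$. Hence $|M|\le2N/\gamma^2+\beta N/2$. The term $2N/\gamma^2$ is absent if $x_0=\one$.
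\end{proof}

A \emph{far return} is an ordinary step $(r,t)$ that is not a birth and whose pick $v$ satisfies either $v\in x_0$ or $\dist(x^r_t,b(v))\ge\kappa N$.

\begin{lemma}\label{le:far}
In a family, at most $4N/\gamma^2$ distinct nodes are picked in far returns. If $x_0=\one$, there are at most $\beta N/2$ such nodes.
\end{lemma}

\begin{proof}
Let $M$ contain one far return for each such node, so that $G_M$ is simple. By \eqref{eq:cov}, each step contributes at most $1-(1-\rho_+)\kappa=1-4\gamma$ to $\langle F,G_M\rangle$. It contributes at least $1-2\eps\ge1-\gamma$ to $G_M$. Now apply Lemma~\ref{le:budget}.
\end{proof}

\begin{lemma}\label{le:start}
In every run along $\omega^1$ that starts at $\one$, all blocks are good.
\end{lemma}

\begin{proof}
Take $I=\{1\}$ and suppose that the blocks before $k$ are good. A stale step in block $k$ picks a node that lies in $x_0$ or was born in a block at most $k-2$. If the step is ordinary, then it is a far return, by \eqref{eq:turn}. By Lemma~\ref{le:far}, at most $\beta N/2+2\eps N\le\beta N$ players make a stale step in block $k$.
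\end{proof}

From an arbitrary start, Lemma~\ref{le:far} allows too many far returns for this argument. We will divide the allowance among $R$ runs. For this we need different runs to use mostly different nodes.

\begin{lemma}\label{le:pair}
Let two breaking runs along $\omega^{r'}$ and $\omega^r$, with $r'<r$, have the same start $x_0$. At most $12N/\gamma^2$ nodes outside $x_0$ are picked by both.
\end{lemma}

\begin{proof}
Take $I=\{r',r\}$, and write $x_t=x^{r'}_t$ and $y_t=x^r_t$. Call the nodes in the statement \emph{shared}. They are all born in $r'$. A step $t$ of $y$ is \emph{near} if $\dist(y_t,x_{t'})<\kappa N$ for some $t'\in[T]$. A shared node is \emph{remote} if the first step at which $y$ picks it is not near. That step, if ordinary, is a far return. So there are at most $4N/\gamma^2+2\eps N\le5N/\gamma^2$ remote nodes.

We claim that blocks $k-2$ and $k$ cannot both contain a near step. Suppose that $t_1,t_2$ are such steps, with corresponding times $t_1',t_2'$. Let $D$ be the set of players on which $y_{t_1}$ and $y_{t_2}$ differ, and $D'$ the set on which $x_{t_1'}$ and $x_{t_2'}$ differ. Then
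\[
0.9\ell\le|D|\le3\ell,\qquad|D\mathbin\triangle D'|\le2\kappa N\le0.2\ell,
\]
where the first inequality is \eqref{eq:turn}. Thus $|D'|<3.6\ell$, and \eqref{eq:turn} shows that $t_1'$ and $t_2'$ lie within $5$ consecutive blocks. Now (O2) gives $|D\cap D'|\le0.1\ell$, whereas the display gives $|D\cap D'|\ge0.7\ell$. This proves the claim.

Suppose that a block $k\ge4$ contains a near step $t$, with corresponding time $t'$. Block $k-2$ of $y$ has at least $0.9\ell$ fresh steps, and their picks lie in $y_t\setminus x_0$. All but $0.1\ell$ of these picks lie in $x_{t'}$, so they are shared. By the claim they are remote. Thus $y$ picks at least $0.8\ell$ remote nodes for the first time in block $k-2$.

It follows that at most $5N/(0.8\ell\gamma^2)$ blocks $k\ge4$ contain a near step. Hence there are at most $3\ell+6.25N/\gamma^2\le7N/\gamma^2$ near steps. Every shared node is remote or is picked at a near step, which gives the bound.
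\end{proof}

\begin{lemma}\label{le:key}
There is no family with $I=[R]$ in which all runs break.
\end{lemma}

\begin{proof}
Suppose that there is one. A node is \emph{inherited} by run $r$ if it lies in $x_0$ or is picked by some run $r'<r$. Every other node used by run $r$ is born in $r$.

\emph{Step 1. For each $r$ there is $t_r\le(n-1)\ell$ such that $x^r_{t_r}$ has at most $\zeta N$ inherited nodes.}
By Lemma~\ref{le:pair}, run $r$ picks at most $12RN/\gamma^2$ inherited nodes outside $x_0$. Split blocks $1,\dots,n-1$ into $\lceil12R/(\beta\gamma^2)\rceil$ stretches of $q+1$ consecutive blocks. In some stretch, run $r$ picks at most $\beta N$ of these nodes for the first time. Let $t_r$ be the last step of this stretch.

Consider the last $q$ blocks of the stretch. By (O3), at most $\beta N$ players have no step there. Since these blocks are good, at most $q\beta N$ players make a stale step there. Each remaining player holds at time $t_r$ a node outside $x_0$ that run $r$ first picked during the stretch. So $x^r_{t_r}$ has at most $(q+2)\beta N=\zeta N$ inherited nodes.

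\emph{Step 2. Two types of runs.}
Since run $r$ breaks, more than $\beta N$ distinct nodes are picked at its stale steps in block $n$. Say that $r$ has type I if at least $\beta N/2$ of these nodes are born in $r$. Otherwise it has type II, and at least $\beta N/2$ of them are inherited.

In a run of type I, the nodes in question were born in a block at most $n-2$. By \eqref{eq:turn}, each of the corresponding stale steps is a far return if it is ordinary. So at least $\beta N/2-2\eps N\ge\beta N/4$ nodes born in $r$ are picked in far returns. These sets of nodes are disjoint for different $r$. By Lemma~\ref{le:far}, at most $16/(\beta\gamma^2)$ runs have type I.

\emph{Step 3. In a run of type II, inherited nodes earn little from each other.}
Let $r$ have type II. List the first $\lceil\beta N/2\rceil$ distinct inherited nodes that run $r$ picks after time $t_r$. For each of them take the first step after $t_r$ that picks it, and let $M_r$ consist of the ordinary steps among these. Then $|M_r|\ge\beta N/4$.

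Let $D$ consist of the listed nodes and the inherited nodes of $x^r_{t_r}$. Then $|D|\le2\zeta N$. For $(r,t)\in M_r$, the inherited nodes of $x^r_t$ are exactly those of $x^r_t\cap D$.

Take run $r$ alone and blank every entry whose node is not in $D$. This partial record has $\nu\le2\zeta N$. Its form for the set $M_r$ is simple, and equals $H_r=G_{M_r}-G^\circ_{M_r}$, where the right side refers to the whole family. The form has at most $2\zeta N|M_r|$ terms, so $\|H_r\|^2\le4\zeta|M_r|$. Apply (P2) to the third test in \eqref{eq:tests}. Using $5\eps\le\zeta$ and then \eqref{eq:beta}, we obtain
\[
H_r\le\frac\theta2|M_r|+\frac{6\zeta^2N}\theta\le\frac\theta2|M_r|+\frac{\theta\beta N}8\le\theta|M_r|.
\]
The steps in $M_r$ are ordinary, and therefore
\begin{equation}\label{eq:own}
G^\circ_{M_r}\ge(1-2\eps-\theta)|M_r|.
\end{equation}

\emph{Step 4. Few runs have type II.}
Let $M$ be the union of the sets $M_r$ over the runs of type II. In a term $X(v,w)$ of $G^\circ_M$, the node $w$ is born in some $r$ and $v$ is inherited by that $r$. Thus $w$ determines $r$, and the picks in $M_r$ are distinct. So $G^\circ_M$ is simple.

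Moreover, $v$ appeared before the birth of $w$, so the second case of \eqref{eq:cov} applies to every term. Hence $\langle F,G^\circ_M\rangle\le\rho_+|M|$, and \eqref{eq:own} gives
\[
G^\circ_M-\langle F,G^\circ_M\rangle\ge(3\theta-2\eps)|M|\ge\gamma|M|.
\]
By Lemma~\ref{le:budget}, $|M|\le4N/\gamma^2$. So at most $16/(\beta\gamma^2)$ runs have type II.

Altogether $R\le32/(\beta\gamma^2)$, contrary to the choice of $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Draw the game and $R$ uniform orders independently. By Lemmas~\ref{le:generic} and~\ref{le:unif}, the properties (O1)--(O4), (P1) and (P2) hold except with probability $e^{-c_1N}$, where $c_1>0$ depends only on $\rho$.

Given the game, let $Q(x)$ be the probability, over one uniform order, that some run from $x$ along that order breaks. Then $Q(x)^R$ is the conditional probability that this happens for all $R$ orders. Lemma~\ref{le:key} excludes this for all $x$ at once, so $\E[\max_xQ(x)^R]\le e^{-c_1N}$. By Jensen's inequality,
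\begin{equation}\label{eq:Q}
\E\Bigl[\max_xQ(x)\Bigr]\le e^{-c_1N/R}.
\end{equation}

Let $(Y_t)$ be an $\eps$-response process. We may assume that it is constant from time $\tau^\eps$ on. Indeed, this change leaves $\tau^\eps$ unchanged and gives again an $\eps$-response process. For $j\ge0$, \emph{segment} $j$ is the run $Y_{j\ell},\dots,Y_{j\ell+T}$. Let $A_j$ be the event that all its blocks are good, where staleness is computed within the segment. By Lemma~\ref{le:start}, $\Prob(A_0^c)\le e^{-c_1N}$.

For $k\le n-1$, block $k$ of segment $j$ is block $k+1$ of segment $j-1$. A step of this block that is stale in segment $j$ is also stale in segment $j-1$. So on $A_{j-1}\setminus A_j$ segment $j$ breaks. Its order is uniform and independent of the game and $Y_{j\ell}$. Therefore, by \eqref{eq:Q},
\[
\Prob(A_{j-1}\setminus A_j)\le\E\,Q(Y_{j\ell})\le e^{-c_1N/R}.
\]

Let $c=c_1/(3R)$ and $J=\lceil e^{cN}\rceil$. If $\tau^\eps\le e^{cN}$, then segment $J$ is constant and has no fresh step. By Lemma~\ref{le:turn}, either $A_J$ fails or the order of segment $J$ violates (O1). Thus
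\[
\Prob(\tau^\eps\le e^{cN})\le2e^{-c_1N}+Je^{-c_1N/R}\le e^{-cN}
\]
for large $N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:entry}]
We may assume $\eps<1$. Put $\alpha=\eps/4$, let $u_k$ be the node chosen by player $k$, and let $x=\{u_1,\dots,u_N\}$. At stage $k$, reveal the pairs that join the nodes of player $k$ to $u_1,\dots,u_{k-1}$. These pairs have not been revealed before. So $m_k=\sum_{j<k}X(u_k,u_j)$ is the maximum of $K$ independent centered normal sums with variance $(k-1)/(2N\log K)$. With high probability, $m_k\ge(1-\alpha)\sqrt{(k-1)/N}$ for all $k$.

For $j<k$, Gaussian regression on these $K$ sums gives
\[
X(u_j,u_k)=\frac{\rho\,m_k}{k-1}+\xi_{jk}.
\]
Here $\xi_{jk}$ is centered normal with variance at most $1/(2N\log K)$, and it is independent of the sums and of the earlier stages. Hence $\Prob(\sum_{k>j}\xi_{jk}<-\alpha)\le K^{-\alpha^2}$. Since $\sum_{k=j+1}^N(k-1)^{-1/2}\ge2(\sqrt N-\sqrt j)$ and $\rho\ge1/2$, with high probability every player $j$ has
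\[
U^j(x)\ge(1-\alpha)\Bigl[\sqrt{\tfrac{j-1}N}+2\rho\Bigl(1-\sqrt{\tfrac jN}\Bigr)\Bigr]-\alpha\ge1-3\alpha .
\]

If a node $v$ is not chosen, then the pairs that join it to later players are never revealed. So $\Prob(v\notin x,\ h(v,x)>1+\alpha)$ is at most the probability that a centered normal with variance $1/(2\log K)$ exceeds $1+\alpha$. This is at most $K^{-1-2\alpha}$. A union bound over the $NK$ nodes shows that $x$ is a $4\alpha$-PNE with high probability.
\end{proof}

\section{Conclusions and open problems}\label{se:concl}

For two players, any positive probability of common payoffs makes BRD behave much as it does in a potential game. We have shown that this conclusion is reversed when many players play the same games in pairs. With enough actions, any fixed departure from common payoffs makes the dynamics exponentially slow, even when equilibria are abundant. Several questions remain.

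\begin{enumerate}[(i)]
\item Our constant $K_0(\rho)$ is very large. For a fixed $K$, in particular $K=2$, is there a critical correlation below $1$ above which BRD converges in polynomial time?
\item We proved that PNE exist with high probability only when $K\ge N^C$. For fixed $K$ we controlled only their expected number.
\item Theorem~\ref{th:main} is a lower bound. It does not say whether BRD eventually reaches a PNE, or how the time depends on $K$.
\item The proof uses the randomness of the order of play. Does the result hold for the round-robin order?
\item Can an approximate PNE be computed in polynomial time for every $\rho>0$?
\end{enumerate}

\appendix

\section{List of symbols}

\begin{tabular}{ll}
$b(v)$ & profile at the birth of node $v$\\
$F$ & total payoff of the ordinary births of a family\\
$G_M$, $G^\circ_M$ & payoff of the steps in $M$, and the part due to nodes born in the same run\\
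$h(v,x)$ & payoff of node $v$ against profile $x$\\
$\ell$, $n$, $T$ & block length, number of blocks, and length of a run\\
$N$, $K$ & numbers of players and of actions\\
$R$ & number of copies of the dynamics\\
$W$ & number of PNE\\
$\nu$ & number of distinct nodes in a partial record\\
$\rho$ & payoff correlation\\
$\tau^\eps$, $\tau^{\mathsf{NE}}$ & hitting times of the $\eps$-PNE and of the PNE
\end{tabular}

\section{Standard inequalities}

\begin{proposition}\label{pr:known}
\begin{enumerate}[(a)]
\item \textup{\citep{McD}} If a function $f$ of $m$ independent variables changes by at most $b$ when one variable changes, then $\Prob(f\ge\E f+z)\le\exp(-2z^2/(mb^2))$ for $z>0$.
\item \textup{\citep[Theorem~3.7.1]{DZ}} Let $Z_1,Z_2,\dots$ be independent copies of $Z$, and let $b_m\to\infty$ with $b_m=o(m)$. For each $z>0$,
\[
\log\Prob\bigl(Z_1+\dots+Z_m\ge z\sqrt{mb_m}\bigr)=-(1+o(1))\,z^2b_m/2.
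\]
\item \textup{\citep[Theorem~1]{CDP}} Let $\xi_1,\dots,\xi_m$ be jointly Gaussian standard normal vectors whose joint covariance matrix is at most $pI$. For nonnegative measurable $f_i$, we have $\E\prod_if_i(\xi_i)\le\prod_i(\E f_i(\xi_i)^p)^{1/p}$.
\end{enumerate}
\end{proposition}

\begin{thebibliography}{99}\small

\bibitem[Amiet et al.(2021)]{ACSZ} Amiet, B., Collevecchio, A., Scarsini, M., and Zhong, Z. (2021). Pure Nash equilibria and best-response dynamics in random games. \emph{Math. Oper. Res.} 46.

\bibitem[Angel et al.(2017)]{ABPW} Angel, O., Bubeck, S., Peres, Y., and Wei, F. (2017). Local max-cut in smoothed polynomial time. \emph{STOC}.

\bibitem[Aubin et al.(2019)]{APZ} Aubin, B., Perkins, W., and Zdeborov\'a, L. (2019). Storage capacity in symmetric binary perceptrons. \emph{J. Phys. A} 52.

\bibitem[Boodaghians et al.(2018)]{BKM} Boodaghians, S., Kulkarni, R., and Mehta, R. (2018). Smoothed efficient algorithms and reductions for network coordination games. arXiv:1809.02280.

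\bibitem[Candogan et al.(2013)]{COP} Candogan, O., Ozdaglar, A., and Parrilo, P. A. (2013). Dynamics in near-potential games. \emph{Games Econom. Behav.} 82.

\bibitem[Chen et al.(2015)]{CDP} Chen, W.-K., Dafnis, N., and Paouris, G. (2015). Improved H\"older and reverse H\"older inequalities for Gaussian random vectors. \emph{Adv. Math.} 280.

\bibitem[Collevecchio et al.(2024)]{CNZ} Collevecchio, A., Nguyen, T.-M., and Zhong, Z. (2024). Finding pure Nash equilibria in large random games. arXiv:2406.09732.

\bibitem[Crisanti and Sompolinsky(1988)]{CS} Crisanti, A. and Sompolinsky, H. (1988). Dynamics of spin systems with randomly asymmetric bonds: Ising spins and Glauber dynamics. \emph{Phys. Rev. A} 37.

\bibitem[Dembo and Zeitouni(1998)]{DZ} Dembo, A. and Zeitouni, O. (1998). \emph{Large Deviations Techniques and Applications}, 2nd ed. Springer.

\bibitem[Durand and Gaujal(2016)]{DG} Durand, S. and Gaujal, B. (2016). Complexity and optimality of the best response algorithm in random potential games. \emph{SAGT}.

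\bibitem[Fabrikant et al.(2004)]{FPT} Fabrikant, A., Papadimitriou, C., and Talwar, K. (2004). The complexity of pure Nash equilibria. \emph{STOC}.

\bibitem[Gamarnik(2021)]{Gam} Gamarnik, D. (2021). The overlap gap property: a topological barrier to optimizing over random structures. \emph{Proc. Natl. Acad. Sci. USA} 118.

\bibitem[Garnier-Brun et al.(2023)]{GBB} Garnier-Brun, J., Benzaquen, M., and Bouchaud, J.-P. (2023). Unlearnable games and ``satisficing'' decisions: a simple model for a complex world. arXiv:2312.12252.

\bibitem[Gutfreund et al.(1988)]{GRY} Gutfreund, H., Reger, J. D., and Young, A. P. (1988). The nature of attractors in an asymmetric spin glass with deterministic dynamics. \emph{J. Phys. A} 21.

\bibitem[Heinrich et al.(2023)]{Hei} Heinrich, T., Jang, Y., Mungo, L., Pangallo, M., Scott, A., Tarbush, B., and Wiese, S. (2023). Best-response dynamics, playing sequences, and convergence to equilibrium in random games. \emph{Internat. J. Game Theory} 52.

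\bibitem[Huang and Sellke(2025)]{HS} Huang, B. and Sellke, M. (2025). Strong low degree hardness for stable local optima in spin glasses. arXiv:2501.06427.

\bibitem[Johnston et al.(2023)]{J23} Johnston, T., Savery, M., Scott, A., and Tarbush, B. (2023). Game connectivity and adaptive dynamics. arXiv:2309.10609.

\bibitem[Johnston et al.(2026)]{J26} Johnston, T., Savery, M., Scott, A., and Tarbush, B. (2026). Game connectivity and adaptive dynamics in many-action games. arXiv:2601.05965.

\bibitem[Karelas et al.(2026)]{KLZ} Karelas, G. N., Lugosi, G., and Zhang, R.-R. (2026). Cycle structure of best-response dynamics in random bimatrix games. arXiv:2610.29153.

\bibitem[McDiarmid(1989)]{McD} McDiarmid, C. (1989). On the method of bounded differences. In \emph{Surveys in Combinatorics}. Cambridge University Press.

\bibitem[Mimun et al.(2024)]{MQS} Mimun, H. A., Quattropani, M., and Scarsini, M. (2024). Best-response dynamics in two-person random games with correlated payoffs. \emph{Games Econom. Behav.} 145. arXiv:2209.12967.

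\bibitem[N\"utzel and Krey(1993)]{NK} N\"utzel, K. and Krey, U. (1993). Subtle dynamic behaviour of finite-size Sherrington--Kirkpatrick spin glasses with nonsymmetric couplings. \emph{J. Phys. A} 26.

\bibitem[Rahman and Vir\'ag(2017)]{RV} Rahman, M. and Vir\'ag, B. (2017). Local algorithms for independent sets are half-optimal. \emph{Ann. Probab.} 45.

\bibitem[Rinott and Scarsini(2000)]{RS} Rinott, Y. and Scarsini, M. (2000). On the number of pure strategy Nash equilibria in random games. \emph{Games Econom. Behav.} 33.

\bibitem[Skopalik and V\"ocking(2008)]{SV} Skopalik, A. and V\"ocking, B. (2008). Inapproximability of pure Nash equilibria. \emph{STOC}.

\end{thebibliography}
\end{document}
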